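\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Unique ergodicity on nibbled ellipses]
{An elementary proof of unique ergodicity for the billiard flow on nibbled ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czek proved that for almost every caustic the billiard flow in a nibbled ellipse is uniquely ergodic on each component of the corresponding invariant surface. His argument rests on the Minsky--Weiss recurrence theorem, and through it on quantitative nondivergence in the moduli space of translation surfaces. We give a self-contained proof that uses no Teichm\"uller dynamics. Its main step is a short induction showing that, along a monotone curve of interval exchanges, the continuity intervals of the $n$-th iterate are rarely much shorter than $1/n$.
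\end{abstract}
\maketitle

\section{Billiards on nibbled ellipses}\label{sec:bil}

Fix $0<b<a$ and let $\mathcal C_\lambda$ be the conic $\frac{x^2}{a-\lambda}+\frac{y^2}{b-\lambda}=1$. Each closed quadrant $Q$ of the plane carries elliptic coordinates $(\lambda_1,\lambda_2)\in[b,a]\times(-\infty,b]$, where $\mathcal C_{\lambda_1}$ is the hyperbola and $\mathcal C_{\lambda_2}$ the ellipse through the point:
\[
x^2=\frac{(a-\lambda_1)(a-\lambda_2)}{a-b},\qquad y^2=\frac{(\lambda_1-b)(b-\lambda_2)}{a-b}.
\]
A \emph{nibbled ellipse} is a table $\mathcal D$ such that for every quadrant $Q$
\[
\mathcal D\cap Q=\bigcup_{i=1}^k\{\lambda_1\ge\alpha_i,\ \lambda_2\ge\beta_i\},
\]
where $a>\alpha_1>\dots>\alpha_k=b>\beta_k>\dots>\beta_1\ge0$. The numbers $k,\alpha_i,\beta_i$ depend on $Q$. Two quadrants sharing a vertical half-axis must have the same $\beta_1$, and two sharing a horizontal half-axis must have the same last value $\beta_k$. Let $\beta_{\min}$ be the least of the four numbers $\beta_1$.

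The billiard flow $(b_t)$ acts on unit vectors based in $\mathcal D$, a vector at the boundary being identified with its reflection. Vectors at corners are left out, and an orbit that reaches a corner stops. The vectors whose lines are tangent to $\mathcal C_s$ (asymptotes included) form an invariant set $\mathcal S_s$. We call the flow \emph{uniquely ergodic} on an invariant set if that set carries a probability measure $\mu$ such that
\[
\lim_{t\to\infty}\frac1t\int_0^t f(b_rw)\,dr=\int f\,d\mu
\]
for all bounded continuous $f$ and all $w$ in the set whose forward orbit does not stop. By dominated convergence, any invariant probability measure on the set is then equal to $\mu$.

Our purpose is to give an elementary proof of the following result, which answered a question of Zorich.

\begin{theorem}[Fr\k{a}czek {\cite[Theorem 1.1]{Fr}}]\label{thm:main}
Let $\mathcal D$ be any nibbled ellipse. For Lebesgue almost every $s\in(\beta_{\min},a)$, the billiard flow is uniquely ergodic on each connected component of $\mathcal S_s$.
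\end{theorem}

Tables of this kind were introduced, and related to interval exchanges, by Dragovi\'c and Radnovi\'c \cite{DR}. Fr\k{a}czek, Shi and Ulcigrai \cite{FSU} treated the ellipse with a linear obstacle by proving Birkhoff genericity along a curve in a moduli space. The proof in \cite{Fr}, whose method was later applied to impact systems in \cite{FRK}, combines Masur's criterion \cite{Ma} with a theorem of Minsky and Weiss \cite[Theorem 6.2]{MW14}. The latter is obtained by lifting lines of interval exchanges to horocycles and applying the quantitative nondivergence theorem of \cite{MW02}. Its hypotheses are checked in \cite{Fr} by computing periods in polygonal charts and by Wronskians.

From \cite{Fr} we keep the description of $\mathcal S_s$ by staircases, and the observation that their normalized widths and heights move in opposite directions as $s$ varies. The new part is the proof of Theorem~\ref{thm:curve}, which replaces the whole passage through moduli space. All dynamical statements are proved below, the classical ones included. The deepest results quoted are Lebesgue's density theorem and the Weierstrass approximation theorem. We do not reprove the recurrence criterion of \cite{Fr} for curves in moduli space, nor the variant for decaying Federer measures noted there.

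\subsection{Straightening the flow}
The following change of variables goes back to Jacobi; for pseudo-integrable tables see \cite{DR,FSU,Fr}.

\begin{definition}
A \emph{staircase} is a polygon $\bigcup_{i=1}^k[0,u_i]\times[0,v_i]$ with \emph{widths} $0<u_1<\dots<u_k$ and \emph{heights} $v_1>\dots>v_k>0$. A \emph{staircase table} is a finite family of staircases in which some disjoint pairs of sides are glued. Two glued sides belong to different members of the family and coincide as segments of $\R^2$.
\end{definition}

On a staircase table a point moves with velocity $(\pm1,\pm1)$. At a side the normal component of the velocity changes sign, and if the side is glued then the motion continues in the other staircase. At a vertex the motion stops. The \emph{phase surface} consists of the pairs (point other than a vertex, velocity), with the states just before and just after a collision identified. The flow preserves area on it.

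For $s<a$, $s\ne b$, put $e(\lambda,s)=|(a-\lambda)(b-\lambda)(s-\lambda)|^{-1/2}$ and
\begin{equation}\label{eq:ell}
\ell(s)=\int_{\max\{b,s\}}^a e(\lambda,s)\,d\lambda=\int_{-\infty}^{\min\{b,s\}}e(\lambda,s)\,d\lambda.
\end{equation}
The substitution $\lambda\mapsto a-\frac{(a-b)(a-s)}{a-\lambda}$ turns one of these integrals into the other. Let
\[
U_s(\lambda_1)=\frac1{\ell(s)}\int_{\lambda_1}^a e(\lambda,s)\,d\lambda,\qquad
V_s(\lambda_2)=\frac1{\ell(s)}\int_{\lambda_2}^{\min\{b,s\}}e(\lambda,s)\,d\lambda.
\]

\begin{proposition}\label{prop:straight}
Let $s\in(\beta_{\min},a)$ differ from all $\alpha_i,\beta_i$. The nonempty sets among
\begin{equation}\label{eq:PQ}
P_Q(s)=\bigcup_{i:\,\beta_i<s}[0,U_s(\max\{\alpha_i,s\})]\times[0,V_s(\beta_i)],
\end{equation}
glued along the sides that come from the coordinate axes, form a staircase table. Its phase surface $M_s$ is homeomorphic to $\mathcal S_s\setminus F_s$, where $F_s$ is a finite set whose removal disconnects no component of $\mathcal S_s$. The homeomorphism maps orbits to orbits, and the billiard time $t$ is related to the time $t'$ on $M_s$ by $dt=\rho\,dt'$, where $\rho=\frac12\ell(s)(\lambda_1-\lambda_2)$.
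\end{proposition}

\begin{proof}
The line through $p$ with unit normal $\nu$ is tangent to $\mathcal C_s$ exactly when $s=a\nu_1^2+b\nu_2^2-\langle p,\nu\rangle^2$. This quadratic form in $\nu$ has eigenvalues $\lambda_1,\lambda_2$, and its eigenvectors are the normals to $\mathcal C_{\lambda_1},\mathcal C_{\lambda_2}$ at $p$. Hence
\[
s=\lambda_1\sin^2\phi+\lambda_2\cos^2\phi,
\]
where $\phi$ is the angle between the line and the ellipse $\mathcal C_{\lambda_2}$. The foot points of $\mathcal S_s$ in $Q$ are therefore the points of $\mathcal D\cap Q$ with $\lambda_2\le s\le\lambda_1$, and $(u,v)=(U_s(\lambda_1),V_s(\lambda_2))$ maps them homeomorphically onto $P_Q(s)$. Since
\[
dx^2+dy^2=\frac{\lambda_1-\lambda_2}{4}\Big(\frac{d\lambda_1^2}{(a-\lambda_1)(\lambda_1-b)}+\frac{d\lambda_2^2}{(a-\lambda_2)(b-\lambda_2)}\Big),
\]
unit speed motion along such a line satisfies $|\dot u|=|\dot v|=1/\rho$.

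The coordinates are orthogonal, so a reflection at a wall reverses just the normal one of $\dot u,\dot v$. When the orbit touches the caustic or crosses an axis, one coordinate reaches an end of its range and turns back; at an axis the quadrant changes as well. This is the motion on the staircase table. Finally, let $F_s$ consist of the vectors of $\mathcal S_s$ lying over vertices of the staircases. Each of them has a neighbourhood in $\mathcal S_s$ which is a disc made of four right-angled corners, so deleting it disconnects nothing.
\end{proof}

\section{Interval exchange transformations}\label{sec:iet}

We write $|\cdot|$ for Lebesgue measure. Let $X\subset\R$ be a finite union of disjoint bounded open intervals. An \emph{interval exchange} on $X$ is a bijection $T:X\setminus Z^+\to X\setminus Z^-$, where $Z^\pm\subset X$ are finite, which is a translation on each component of $X\setminus Z^+$. Its inverse is an interval exchange with the roles of $Z^+$ and $Z^-$ swapped.

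The components of the domain of $T^n$ are called \emph{$n$-cells}, and $\vep_n=\vep_n(T)$ is the length of the shortest one. The sequence $\vep_n$ is non-increasing. The map $T^n$ translates the $n$-cells of $T$ onto those of $T^{-1}$, so $\vep_n(T)=\vep_n(T^{-1})$. If $d$ is the number of $1$-cells, then $\#Z^\pm<d$, and there are at most $dn$ $n$-cells for $n\ge1$.

\begin{definition}
We call $T$ \emph{admissible} if it has no periodic point, no \emph{connection} (that is, $T^nz\notin Z^+$ for all $z\in Z^-$ and $n\ge0$), and no nonempty proper union of components of $X$ is invariant.
\end{definition}

This notion is the same for $T$ and $T^{-1}$.

The \emph{Rauzy graph} $G_n$ has the $n$-cells as vertices and the $(n+1)$-cells as edges. An edge $E$ goes from the $n$-cell containing $E$ to the $n$-cell containing $TE$. Thus for a vertex $I$,
\begin{equation}\label{eq:edges}
\begin{aligned}
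&T\text{ maps the edges entering $I$ onto the components of }I\setminus Z^-,\\
&T^n\text{ maps the edges leaving $I$ onto the components of }T^nI\setminus Z^+.
\end{aligned}
\end{equation}
The next lemma uses the argument of Keane's minimality theorem \cite{Ke}.

\begin{lemma}\label{lem:conn}
If $T$ is admissible, then every $G_n$ is connected as an undirected graph.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of the union of the vertices in one component of $G_n$. Then $\chi\circ T=\chi$ off a finite set. Hence the finite set of points of $X$ at which $\chi$ jumps is preserved by $T$ and $T^{-1}$, wherever they are defined. The orbit of such a point is finite, so it is periodic or is a connection. Therefore $\chi$ has no jumps. It defines an invariant union of components of $X$, which must be all of $X$.
\end{proof}

The following criterion is due to Boshernitzan \cite{Bo} and, in this form, to Veech \cite{Ve}. We include a proof by the usual tower argument.

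\begin{proposition}\label{prop:BV}
If $T$ is admissible and $\limsup n\vep_n>0$, then every infinite forward orbit of $T$ is equidistributed in $X$ with respect to Lebesgue measure.
\end{proposition}

\begin{proof}
There are $\delta>0$ and infinitely many $n$ with $n\vep_{2n}\ge\delta$. We consider only these $n$, and write $\vep=\vep_{2n}$. First,
\begin{equation}\label{eq:sep}
|T^px-x|\ge\vep\quad\text{whenever $1\le p\le n$ and $T^px$ is defined.}
\end{equation}
Indeed, $T^p$ translates the $p$-cell $(y_0,y_1)$ of $x$ by some $\sigma\ne0$, say $\sigma>0$. If $\sigma\ge y_1-y_0$, we are done. Otherwise neither $y_1$ nor $y_1-\sigma=T^{-p}y_1$ lies in the domain of $T^{2p}$. Then $(y_1-\sigma,y_1)$ contains a $2p$-cell, and $\sigma\ge\vep$.

By \eqref{eq:sep}, any $n$ consecutive points of an orbit are $\vep$-separated. So $\vep\to0$ as $n\to\infty$, and an interval $K$ contains at most $n|K|/\delta+1$ of these points. Consequently every weak limit $\mu$ of the empirical measures of an infinite orbit satisfies $\mu(K)\le|K|/\delta$ for all open intervals $K$. Thus $\mu$ is absolutely continuous, and it is invariant because $T$ is continuous $\mu$-almost everywhere. It remains to show that Lebesgue measure is ergodic.

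Suppose that $A$ is invariant and $0<|A|<|X|$. By a \emph{window} we mean an open interval $K$ of length $\vep$ inside a vertex of $G_{2n-1}$; its \emph{density} is $|A\cap K|/\vep$. Every point of a vertex lies in a window. By the density theorem, for large $n$ there are windows of density above $1/2$ and windows of density below $1/2$.

We claim that some window $K_n$ has density exactly $1/2$. If not, sliding a window shows that all windows in one vertex have densities on the same side of $1/2$. Every edge contains a window $K$, and $K$ and $TK$ have equal density. So adjacent vertices are on the same side, and by Lemma~\ref{lem:conn} all vertices are, a contradiction.

The intervals $T^kK_n$, $0\le k<n$, have density $1/2$ and are disjoint by \eqref{eq:sep}. Their union has measure $n\vep\ge\delta$. The points lying in infinitely many of these unions form a set of measure at least $\delta$, and at none of them does $A$ have density $0$ or $1$. This contradicts the density theorem.
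\end{proof}

\subsection{Monotone curves of interval exchanges}

\begin{definition}
A family $(T_s)_{s\in J}$ of interval exchanges on sets $X_s$, indexed by an interval $J$, is a \emph{monotone curve} if the following hold.
\begin{itemize}
\item The number $d$ of $1$-cells and the numbers $\#Z^\pm$ are constant.
\item The endpoints of the $1$-cells, the points of $Z^\pm$, and the amounts $\tau_1,\dots,\tau_d$ by which the $1$-cells are translated are $C^1$ functions of $s$.
\item The derivatives $\tau_i'$ are all positive on $J$, or all negative on $J$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:curve}
Let $(T_s)_{s\in J}$ be a monotone curve with $T_s$ admissible for a.e.\ $s$. Then $\limsup n\vep_n(T_s)>0$ for a.e.\ $s\in J$.
\end{theorem}

For $C^2$ curves of exchanges of one interval, this statement is essentially a case of \cite[Theorem 6.2]{MW14}. The plan of our proof is as follows. Since $G_n$ is connected and has few branchings, a very short cell forces some point of $Z^\pm$ to cut its own cell very unevenly. If the short side was created recently, then $s$ is close to an end of a parameter interval, which is unlikely. If it was created long ago, then it was even more exceptional at that time, and induction applies. The idea of looking for something short next to something much longer comes from the isolated saddle connections of Kerckhoff, Masur and Smillie \cite{KMS}; see also \cite{Vo,MW02}. Here a path in $G_n$ does the work of their complexes of saddle connections.

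\smallskip

Call $s$ admissible if $T_s$ is. It suffices to prove the theorem near each admissible interior point $s_0$ of $J$, so we replace $J$ by a small compact interval around $s_0$.

For $z=z(s)\in Z^-$ and $n\ge1$, let $\Omega_n(z)$ be the set of $s\in J$ for which $T_s^nz$ is defined. It is open in $J$ and contains all admissible parameters. For $s\in\Omega_n(z)$ and $0\le k<n$, let $f_k^-(s)$ and $f_k^+(s)$ be the distances from $T_s^kz$ to the left and right ends of the $1$-cell containing it. The $n$-cell of $z$ is then
\[
(z-r_n^-,\,z+r_n^+),\qquad\text{where}\quad r_n^\pm=\min_{0\le k<n}f_k^\pm.
\]
On a component of $\Omega_n(z)$ the sequence of $1$-cells visited does not change, so $T_s^kz-z$ is a fixed sum of $k$ of the functions $\tau_i$. Hence there are $L\ge1$ and $k_0\ge1$ such that
\begin{itemize}
\item[(A)] for $k\ge k_0$, the derivatives of $f_k^-$ and $-f_k^+$ have the sign of the $\tau_i'$, and their moduli lie between $k/L$ and $Lk$.
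\end{itemize}
Since $T_{s_0}$ has no connection, after shrinking $J$ we can find $c>0$ such that
\begin{itemize}
\item[(B)] for all $s\in J$, every $1$-cell has length at least $c$, and $f_k^\pm(s)$ is defined and at least $c$ for $k<k_0$.
\end{itemize}
We make these choices so that (A) and (B) hold for every $z\in Z^-$, and also for the monotone curve $(T_s^{-1})$ and every $z\in Z^+$.

For $N\ge1$ and $\eta>0$, let $R(N,\eta)$ be the set of admissible $s\in J$ such that, for one of these two curves, some $z$ and some choice of sign,
\begin{equation}\label{eq:R}
f_k^\pm(s)\le\eta\,r_N^\mp(s)\quad\text{for some $k$ with }\max\{k_0,N/2\}\le k<N.
\end{equation}

\begin{lemma}\label{lem:rare}
There is $C>0$ such that $|R(N,\eta)|\le C\eta$ for all $N$ and $\eta$.
\end{lemma}

\begin{proof}
There are finitely many choices of the curve, of $z$ and of the sign. Fix one, say with the upper sign; the other sign is symmetric. Reversing the parameter if necessary, we may assume that $f_k^+$ decreases and $f_k^-$ increases for $k\ge k_0$. Let $W$ be a component of $\Omega_N(z)$, with endpoints $w_0<w_1$, and let $s\in W$ satisfy \eqref{eq:R}. On $W$ the function $f_k^+$ is positive and decreases at rate at least $N/(2L)$. Therefore
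\begin{equation}\label{eq:end}
w_1-s\le\frac{2L}{N}f_k^+(s)\le\frac{2L\eta}{N}\,r_N^-(s).
\end{equation}

Suppose that $w_0$ is not the left end of $J$. Then $w_0\notin\Omega_N(z)$, so one of the functions $f_l^\pm$, $l<N$, tends to $0$ at $w_0$. By (B) we have $l\ge k_0$, and by monotonicity the function is $f_l^-$. Now (A) gives $r_N^-(s)\le f_l^-(s)\le LN|W|$. By \eqref{eq:end}, the points of $W$ satisfying \eqref{eq:R} lie in an interval of length $2L^2\eta|W|$. These components together contribute at most $2L^2\eta|J|$.

At most one component remains, and by \eqref{eq:end} it contributes at most $2L\eta\max_{s\in J}|X_s|$.
\end{proof}

Put $m=2d$, and for integers $j,q\ge0$ let
\[
B_j(q)=\{s\in J\text{ admissible}:\ \vep_{2^j+1}(T_s)<c\,2^{-j-q}\}.
\]

\begin{lemma}\label{lem:descent}
Let $q\ge m$ and $s\in B_j(q)$. Then for some $0\le p\le j$,
\[
s\in R(2^{j-p},2^{1-q/m})\cap B_{j-p}(p).
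\]
\end{lemma}

\begin{proof}
Let $T=T_s$ and $n=2^j$. The graph $G_n$ has an edge $E_1$ with $|E_1|<2^{-q}c/n$. It also has a vertex of length at least $|X_s|/(dn)\ge c/n$. By Lemma~\ref{lem:conn} there is a shortest sequence
\[
E_1,I_1,E_2,I_2,\dots,E_t,I_t
\]
of successively incident edges and vertices with $|I_t|\ge c/n$. Its vertices are distinct, and $|E_{i+1}|\le|I_i|<c/n$ for $i<t$. Hence all $|E_i|<c/n$, and
\[
\prod_{i=1}^t\frac{|I_i|}{|E_i|}\ge\frac{|I_t|}{|E_1|}>2^q.
\]
By \eqref{eq:edges}, a factor equals $1$ unless $I_i$ meets $Z^-$ or $T^nI_i$ meets $Z^+$. This happens for at most $m$ vertices, so $|E_i|<2^{-q/m}|I_i|$ for some $i$.

If $E_i$ enters $I_i$, put $I=I_i$ and $K=TE_i$. Otherwise put $I=T^nI_i$ and $K=T^nE_i$, and replace $T$ by $T^{-1}$. In both cases $I$ is an $n$-cell, $K$ is a component of $I\setminus Z^-$, and
\[
|K|<c/n,\qquad |K|<2^{-q/m}|I|.
\]
As $K\ne I$, one end of $K$ is a point $z\in Z^-\cap I$. The other end is not in $Z^-$, since $K$ would then be a $1$-cell of $T^{-1}$, contrary to (B). So it is an end of $I$, say the right end. Then $|K|=r_n^+$ and $|I|=r_n^++r_n^-$. Because $2^{-q/m}\le1/2$, we get $r_n^+\le2^{1-q/m}r_n^-$.

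Choose $k<n$ with $f_k^+=r_n^+$. This number is less than $c$, so $k\ge k_0$. Let $N=2^{j-p}$ be the power of two with $N/2\le k<N$. Then $N\le n$, so $r_N^-\ge r_n^-$ and $s\in R(N,2^{1-q/m})$.

Moreover $r_N^+=f_k^+=|K|$. Thus $K$ is already a component of $I'\setminus Z^-$, where $I'$ is the $N$-cell of $z$. By \eqref{eq:edges}, $T^{-1}K$ is an $(N+1)$-cell. Hence $\vep_{N+1}\le|K|<c\,2^{-j}$, which says that $s\in B_{j-p}(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $\theta=2^{-1/(2m)}$. In Lemma~\ref{lem:descent}, retain the first set if $p<2q$ and the second if $p\ge2q$. With Lemma~\ref{lem:rare} this gives, for $q\ge m$,
\begin{equation}\label{eq:rec}
|B_j(q)|\le4Cq\,\theta^{2q}+\sum_{2q\le p\le j}|B_{j-p}(p)|.
\end{equation}
Choose $q_0\ge m$ so that $\big(4Cq+\frac1{1-\theta}\big)\theta^q\le1$ for all $q\ge q_0$. We claim that
\[
|B_j(q)|\le\theta^q\quad\text{for all $j\ge0$ and $q\ge q_0$.}
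\]
Indeed, if this holds for all indices smaller than $j$, then the (possibly empty) sum in \eqref{eq:rec} is at most $\theta^{2q}/(1-\theta)$, and the claim follows for $j$.

If $s$ is admissible and $n\vep_n(T_s)\to0$, then for each $q$ we have $s\in B_j(q)$ for all large $j$. By Fatou's lemma, the set of such $s$ has measure at most $\theta^q$ for every $q\ge q_0$. So it is null.
\end{proof}

\section{Curves of staircase tables}\label{sec:stair}

Consider staircase tables depending on a parameter $s$ in an open interval $J$. Assume that the number of staircases, their numbers of steps and the pattern of gluings are fixed, and that the widths and heights are $C^1$ functions of $s$. Let $M_s$ be the phase surface. The following is a variant of \cite[Theorem 4.2]{Fr}. Taking the bases of the staircases as a section lets us read monotonicity directly off the return map.

\begin{theorem}\label{thm:stair}
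Suppose that
\begin{itemize}
\item[$(i)$] for a.e.\ $s$, no nonzero number is an integer combination both of the widths and of the heights;
\item[$(ii)$] either $u'\le0<v'$ on $J$ for all widths $u$ and heights $v$, or $u'\ge0>v'$ on $J$ for all of them.
\end{itemize}
Then for a.e.\ $s\in J$ no orbit runs from a vertex to a vertex, and every infinite forward orbit is equidistributed, with respect to area, in its connected component of $M_s$.
\end{theorem}

\begin{proof}
As in the usual unfolding, give a point $(u,v)$ with velocity $(\sigma_1,\sigma_2)$ the coordinates $\hat u=\sigma_1u$ and $\hat v=\sigma_2v$. Along an orbit both grow with unit speed, apart from jumps. At a side $u=u_i$ the coordinate $\hat u$ drops from $u_i$ to $-u_i$, and at a side $v=v_i$ the coordinate $\hat v$ drops from $v_i$ to $-v_i$. There is no jump at $u=0$ or $v=0$. So over an orbit segment of duration $t$ the increments are
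\begin{equation}\label{eq:incr}
\Delta\hat u=t-2\sum u_i,\qquad\Delta\hat v=t-2\sum v_i,
\end{equation}
the sums being taken over the jumps. If the segment is closed, or runs from a vertex to a vertex, then $t$ is an integer combination both of widths and of heights. Call $s$ \emph{good} if it has the property in $(i)$. For good $s$ there are thus no such segments.

The surface $M_s$ is assembled from four copies of each staircase in a pattern independent of $s$. We may therefore follow one connected component $M$ as $s$ varies. Let $X=M\cap\{v=0\}$. Assign each point of $X$ to the staircase that its orbit enters. Then $X$ is a finite union of intervals of the form $0<\hat u<u_k$ or $-u_k<\hat u<0$. We place them disjointly in $\R$ by adding to $\hat u$ constants which are locally independent of $s$.

Every forward or backward orbit reaches $X$ or a vertex in bounded time, and between consecutive visits to $X$ the coordinate $\hat v$ jumps exactly once. Let $Z^+$, respectively $Z^-$, be the set of points of $X$ whose forward, respectively backward, orbit reaches a vertex before returning to $X$. These sets are finite, since only finitely many orbits end or begin at vertices. The first return map $T_s:X\setminus Z^+\to X\setminus Z^-$ is a bijection. The sequence of sides met before returning is constant on each component of $X\setminus Z^+$. By \eqref{eq:incr}, the return time there is $2v$ for a single height $v$, and $T_s$ is the translation by
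\begin{equation}\label{eq:tau}
\tau=2v-2\sum u_i+\mathrm{const}.
\end{equation}
So $T_s$ is an interval exchange.

If $s$ is good, then $T_s$ has no periodic point and no connection, and every orbit in $M$ meets $X$. If $X$ split into two nonempty invariant unions of components, the orbits through them would split $M$ into two disjoint nonempty open sets. Hence $T_s$ is admissible.

Let $s_0$ be good. The points of $Z^\pm$ are found by following the finitely many orbits that end or begin at a vertex until they first meet $X$. For $s=s_0$ these segments meet no further vertex, so for $s$ near $s_0$ they meet the same sequences of sides. By \eqref{eq:incr}, the points of $Z^\pm$ are then fixed integer combinations of widths and heights, plus constants. Likewise, the orbit of the midpoint of each $1$-cell keeps its sequence of sides up to the first return, so each formula \eqref{eq:tau} persists. By $(ii)$, the family $(T_s)$ is a monotone curve near $s_0$.

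Countably many such neighbourhoods cover the good parameters. By Theorem~\ref{thm:curve} and Proposition~\ref{prop:BV}, for a.e.\ $s$ all infinite forward orbits of $T_s$ are equidistributed in $X$. Fix such a good $s$, and let $f$ be bounded and continuous on $M$. Let $h(x)$ be the return time of $x\in X\setminus Z^+$, and let $F(x)$ be the integral of $f$ along the orbit of $x$ up to time $h(x)$. Both $F$ and $h$ are bounded and continuous off a finite set, hence Riemann integrable. Therefore the time averages of $f$ along any infinite forward orbit tend to $\int_XF\big/\int_Xh$, which is the mean of $f$ with respect to area.
\end{proof}

\section{Unique ergodicity on the components of $\mathcal S_s$}\label{sec:proof}

The numbers $\alpha_i,\beta_i$ of the four quadrants, among them $b$, cut $(\beta_{\min},a)$ into finitely many open intervals. Let $J$ be one of these. On $J$ the tables \eqref{eq:PQ} have fixed numbers of steps and a fixed pattern of gluings. Write $\Phi_A(s)=\int_Ae(\lambda,s)\,d\lambda$. By \eqref{eq:ell}, the widths $u$ and heights $v$ have the following form, where $\alpha$ stands for some $\alpha_i\ge\sup J$ and $\beta$ for some $\beta_i\le\inf J$. If $J$ lies below $b$, then
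\begin{equation}\label{eq:below}
\ell=\Phi_{(b,a)},\qquad u=\frac{\Phi_{(\alpha,a)}}{\ell},\qquad v=1-\frac{\Phi_{(-\infty,\beta)}}{\ell}.
\end{equation}
If $J$ lies above $b$, then
\begin{equation}\label{eq:above}
\ell=\Phi_{(-\infty,b)},\qquad u=\frac{\Phi_{(\alpha,a)}}{\ell}\ \text{ or }\ u=1,\qquad v=\frac{\Phi_{(\beta,b)}}{\ell}.
\end{equation}
The next lemma corresponds to \cite[Theorem 5.6]{Fr}. The signs are those found there, and a moment argument takes the place of the Wronskians.

\begin{lemma}\label{lem:check}
On $J$ the tables \eqref{eq:PQ} satisfy conditions $(i)$ and $(ii)$ of Theorem~\ref{thm:stair}.
\end{lemma}

\begin{proof}
Each interval $A$ occurring in \eqref{eq:below} or \eqref{eq:above} has closure disjoint from $J$. Hence $\Phi_A$ is real analytic on $J$, and
\begin{equation}\label{eq:der}
\Phi_A^{(k)}(s)=\frac12\cdot\frac32\cdots\frac{2k-1}{2}\int_A\frac{e(\lambda,s)}{(\lambda-s)^k}\,d\lambda.
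\end{equation}

\textbf{Condition $(ii)$.} By \eqref{eq:der}, $2\Phi_A'/\Phi_A$ is the mean of $1/(\lambda-s)$ over $A$ with weight $e(\lambda,s)$. As a function of $\lambda$, $1/(\lambda-s)$ is negative and decreasing to the left of $s$, and positive and decreasing to the right of $s$.

In \eqref{eq:below}, the mean over $(\alpha,a)$ is at most the mean over $(b,a)$, so $u'\le0$. Also $\Phi_{(-\infty,\beta)}'<0<\ell'$, so $v'>0$. In \eqref{eq:above}, we have $\ell'<0<\Phi_{(\alpha,a)}'$, so $u'\ge0$. The mean over $(\beta,b)$ is less than the mean over $(-\infty,b)$, so $v'<0$.

\textbf{Condition $(i)$.} A height depends only on its $\beta$; denote it by $v_\beta$. Consider a relation
\begin{equation}\label{eq:rel}
\sum_um_u\,u(s)=\sum_\beta n_\beta\,v_\beta(s)
\end{equation}
with integer coefficients, where the $\beta$'s are distinct and some $n_\beta\ne0$. Multiplied by $\ell$, it reads $\int g(\lambda)e(\lambda,s)\,d\lambda=0$, where $g$ is a fixed linear combination of indicator functions of the intervals $A$. The jump of $g$ at $\beta$ is $\pm n_\beta$, so $g$ is not zero almost everywhere.

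If \eqref{eq:rel} held for uncountably many $s\in J$, it would hold on all of $J$ by analyticity. Fix $s\in J$. Then \eqref{eq:der} gives
\[
\int\frac{g(\lambda)e(\lambda,s)}{(\lambda-s)^k}\,d\lambda=0\quad\text{for all }k\ge0.
\]
The map $\lambda\mapsto1/(\lambda-s)$ is injective and bounded on the support of $g$. It carries $g(\lambda)e(\lambda,s)\,d\lambda$ to a nonzero finite signed measure with compact support, all of whose moments vanish. This contradicts the Weierstrass approximation theorem. So each of the countably many relations \eqref{eq:rel} holds for only countably many $s$, and $(i)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:check}, the conclusion of Theorem~\ref{thm:stair} holds for the table \eqref{eq:PQ} for a.e.\ $s\in(\beta_{\min},a)$. Fix such an $s$ and a connected component $\mathcal S$ of $\mathcal S_s$. Proposition~\ref{prop:straight} identifies $\mathcal S\setminus F_s$ with a connected component $M$ of $M_s$.

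Let $w\in\mathcal S$ have an infinite forward orbit. Since no orbit in $M$ runs from a vertex to a vertex, the orbit of $w$ passes through $F_s$ at most once. From some moment on it is therefore an infinite orbit in $M$, traversed with the time change $dt=\rho\,dt'$. The function $\rho$ is continuous and lies between two positive constants, because $|s-b|\le\lambda_1-\lambda_2\le a$. For a bounded continuous $f$, equidistribution in $M$ applied to $f\rho$ and to $\rho$ gives
\[
\lim_{t\to\infty}\frac1t\int_0^tf(b_rw)\,dr=\frac{\int_Mf\rho\,du\,dv}{\int_M\rho\,du\,dv}.
\]
The right-hand side is the integral of $f$ against a probability measure on $\mathcal S$ that does not depend on $w$. Hence the flow is uniquely ergodic on $\mathcal S$.
\end{proof}

\end{document}
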